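\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
\baselineskip 16pt

\begin{center}
\begin{Large}
Higher order Painlev\'e equations via arbitrary rational reductions\\[4pt]
of the KP hierarchy, and all their algebraic solutions
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

This note has two aims. The first is to extend the self-similarity reduction of \cite{Comment}, \cite{Svinin} and \cite{Aratyn}, which produces the Painlev\'e equations of type $A^{(1)}_{2n}$, to all modified rational reductions of the KP hierarchy. This gives the equations of type $A^{(1)}_{\ell}$ for every $\ell\geq 2$. The second and main aim is to find all algebraic solutions of these equations. For every $\ell$ and all values of the parameters we decide whether such solutions exist, count them, and write them as Wronskians of Laguerre functions. For odd $\ell$ this proves a conjecture of G\'omez-Ullate, Grandati and Milson \cite{GGM}. We begin by recalling the hierarchy, in the notation of \cite{Comment}.

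Fix integers $p>n\geq 1$ and put $m=p-n$, $N=p+n$. Let $G_{(j)}=\partial+v_j$ for $j=1,\ldots,p$ and $H_{(j)}=\partial+u_j$ for $j=1,\ldots,n$, where
\begin{equation}
\sum_{j=1}^pv_j=\sum_{j=1}^nu_j.
\label{condition}
\end{equation}
With $Q_p=G_{(p)}\cdots G_{(1)}$ and $P_n=H_{(n)}\cdots H_{(1)}$, define operators of the form $\partial+O(\partial^{-1})$ by
\[
\mathcal{L}_{(1)}^m=\mathcal{M}_{(1)}^m=P_n^{-1}Q_p,\quad
\mathcal{L}_{(j+1)}=G_{(j)}\mathcal{L}_{(j)}G_{(j)}^{-1},\quad
\mathcal{M}_{(j+1)}=H_{(j)}\mathcal{M}_{(j)}H_{(j)}^{-1}.
\]
The flows of the modified Krichever--Dickey reduction are
\[
\partial_sG_{(j)}=\bigl(\mathcal{L}_{(j+1)}^{s}\bigr)_{+}G_{(j)}-G_{(j)}\bigl(\mathcal{L}_{(j)}^{s}\bigr)_{+},\quad
\partial_sH_{(j)}=\bigl(\mathcal{M}_{(j+1)}^{s}\bigr)_{+}H_{(j)}-H_{(j)}\bigl(\mathcal{M}_{(j)}^{s}\bigr)_{+}.
\]
Write $(\mathcal{L}_{(j)}^2)_+=\partial^2-V_j$ and $(\mathcal{M}_{(j)}^2)_+=\partial^2-Y_j$. Then the second flow reads
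\begin{equation}
\partial_2v_j=\left(v_j'-v_j^2+V_j\right)',\quad
\partial_2u_j=\left(u_j'-u_j^2+Y_j\right)',
\label{flow}
\end{equation}
with $V_{j+1}=V_j+2v_j'$, $Y_{j+1}=Y_j+2u_j'$ and $V_1=Y_1$. By (\ref{condition}) we also have $V_{p+1}=Y_{n+1}$. The coefficient of $\partial^{p-2}$ in $Q_p=P_n\mathcal{L}_{(1)}^m$ gives
\begin{equation}
mV_1=\sum_{j=1}^p\left(v_j^2-2(p-j)v_j'\right)-\sum_{j=1}^n\left(u_j^2-2(n-j)u_j'\right).
\label{V1}
\end{equation}

A solution of (\ref{flow}) is self-similar if all its fields are annihilated by $1+x\partial+2t_2\partial_2$. It then has the form $\theta v_j(\theta x)$, $\theta u_j(\theta x)$ with $\theta^2=-m/(2t_2)$, and we identify it with its profile $v_j(x)$, $u_j(x)$ at $t_2=-m/2$.

\begin{theorem}\label{reduction}
For all $p>n\geq1$, the substitution
\begin{equation}
w_j=v_j+\frac{x}{2m}\quad(1\leq j\leq p),\qquad
w_{N+1-j}=-u_j-\frac{x}{2m}\quad(1\leq j\leq n)
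\label{subst}
\end{equation}
is a bijection between the self-similar solutions of {\rm(\ref{flow})} and the solutions of the $N$-periodic dressing chain
\begin{equation}
(w_i+w_{i+1})'=w_{i+1}^2-w_i^2+\alpha_i,\qquad
\sum_{i=1}^Nw_i=\frac{x}{2},\qquad \sum_{i=1}^N\alpha_i=1,
\label{chain}
\end{equation}
where $w_{i+N}=w_i$ and the constants $\alpha_{i+N}=\alpha_i$ are otherwise arbitrary.
\end{theorem}

\begin{proof}
Condition (\ref{condition}) becomes $\sum w_i=x/2$. At $t_2=-m/2$, self-similarity replaces $\partial_2v_j$ by $(xv_j)'/m$, and likewise for $u_j$. So (\ref{flow}) says that the quantities
\[
I_j=v_j'-v_j^2+V_j-\frac{xv_j}{m},\qquad J_j=u_j'-u_j^2+Y_j-\frac{xu_j}{m}
\]
are constant. For arbitrary fields, define functions $\alpha_i$ by the first equation in (\ref{chain}). Substituting (\ref{subst}), we find
\begin{align*}
\alpha_j&=I_{j+1}-I_j+1/m\quad(1\leq j<p), & \alpha_p&=J_n-I_p,\\
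\alpha_{N-j}&=J_j-J_{j+1}-1/m\quad(1\leq j<n), & \alpha_N&=I_1-J_1.
\end{align*}
These add up to $1$, and they are constant if the $I_j$ and $J_j$ are. Conversely, if the $\alpha_i$ are constant, then all $I_j$ and $J_j$ have the same derivative. By (\ref{condition}) and (\ref{V1}) we have $\sum I_j=\sum J_j$. Since $p\neq n$, the common derivative is zero.
\end{proof}

The chain (\ref{chain}) is due to Veselov and Shabat \cite{VS}. It is a known form of the Painlev\'e equations of type $A^{(1)}_{N-1}$ \cite{Adler}, \cite{Noumi}. Since we are going to count solutions, let us check that none is lost in passing from one form to the other. Put $f_i=w_i+w_{i+1}$ and $\Delta_i=w_{i+1}-w_i$, so that the chain reads $f_i'=f_i\Delta_i+\alpha_i$. For $N=2g+1$ the map $w\mapsto f$ is invertible, and we get
\begin{equation}
f_i'=f_i\sum_{r=1}^g\left(f_{i+2r-1}-f_{i+2r}\right)+\alpha_i,\qquad \sum_{i=1}^Nf_i=x.
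\label{odd}
\end{equation}
For $N=2g+2$, the relations $\Delta_i+\Delta_{i+1}=f_{i+1}-f_i$ and $\sum_{r=0}^gf_{i+2r}=x/2$ imply
\[
\sum_{r=0}^gf_{i+2r}\Delta_{i+2r}=\frac{x}{2}\Delta_i-\Phi_i,\qquad
\Phi_i=\sum_{1\leq r\leq s\leq g}\left(f_{i+2r-1}f_{i+2s}-f_{i+2r}f_{i+2s+1}\right).
\]
Adding every second equation of the chain gives
\begin{equation}
\sum_{r=0}^g\left(f_{i+2r}\Delta_{i+2r}+\alpha_{i+2r}\right)=\frac12 .
\label{half}
\end{equation}
This determines $\Delta_i$, and the chain becomes
\begin{equation}
\frac{x}{2}f_i'=f_i\Bigl(\Phi_i+\frac12-\sum_{r=1}^g\alpha_{i+2r}\Bigr)+\alpha_i\sum_{r=1}^gf_{i+2r},\qquad
\sum_{r=0}^gf_{i+2r}=\frac{x}{2}.
\label{even}
\end{equation}
Conversely, a solution of (\ref{even}) determines $w_i$ up to a term $(-1)^ic(x)$, and exactly one $c(x)$ makes (\ref{half}) true for even $i$. Then (\ref{half}) holds for odd $i$ too, because the two left-hand sides add up to $1$. So (\ref{chain}) holds. For either parity of $N$, the correspondence between $w$ and $f$ is therefore bijective, and rational in both directions.

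Thus the hierarchy with indices $(p,n)$ reduces to the equations of type $A^{(1)}_{p+n-1}$. The case $p=n+1$ is the one considered in \cite{Comment}, \cite{Svinin} and \cite{Aratyn}. In \cite{Aratyn} odd types are approached through an additional Dirac reduction. Here they appear whenever $p-n$ is even.

The lattice form of the reduction extends as well. Choose numbers $\lambda_i$, $i\in\Z$, with $\lambda_{i+1}=\lambda_i+\alpha_i$, so that $\lambda_{i+N}=\lambda_i+1$. The chain says that the potentials $U_i$ are linked by Darboux transformations,
\begin{equation}
U_i=w_i^2-w_i'+\lambda_i,\qquad U_{i+1}=w_i^2+w_i'+\lambda_i,\qquad U_{i+N}=U_i+1.
\label{potentials}
\end{equation}
Two consecutive steps with different eigenvalues can be interchanged \cite{Adler}. Namely, suppose that
\[
U=w^2-w'+E,\qquad w^2+w'+E=\tilde w^2-\tilde w'+\tilde E,\qquad E\neq\tilde E.
\]
Then $f=w+\tilde w$ satisfies $f'=f(\tilde w-w)+\tilde E-E$, so $f\neq0$. Substitution shows that the pair
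\begin{equation}
w_*=w-\frac{\tilde E-E}{f}=\tilde w-\frac{f'}{f},\qquad
\tilde w_*=\tilde w+\frac{\tilde E-E}{f}=w+\frac{f'}{f}
\label{swap}
\end{equation}
satisfies the same two relations with $E$ and $\tilde E$ interchanged. This operation is an involution, and it changes neither $U$ nor the final potential $U+2f'$.

Now take the lattice which governs the discrete symmetry of the hierarchy \cite{Comment}, and supplement it by a constraint with constants $\beta_i$:
\begin{equation}
b_i'=b_i\Bigl(\sum_{j=-n}^{-1}a_{i+j}-\sum_{j=m}^{p-1}a_{i+j}\Bigr),\qquad
b_i\Bigl(\sum_{j=-n}^{p-1}a_{i+j}+\frac{x}{m}\Bigr)=\beta_i,\qquad
b_i\equiv\sum_{j=0}^{m-1}a_{i+j}.
\label{lattice}
\end{equation}
For $m=1$ this is, up to a rescaling, the constrained Itoh--Narita--Bogoyavlenskii lattice of \cite{Comment} and \cite{Svinin}. Put $y_i=x/(2m)+\sum_{j=-n}^{-1}a_{i+j}$ and $z_i=y_i+b_i$.

\begin{proposition}
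If $a_i$ solves {\rm(\ref{lattice})} and no $b_i$ vanishes identically, then
\[
(w_1,\ldots,w_N)=\left(y_0,y_n,\ldots,y_{(p-1)n},-z_{(n-1)p},\ldots,-z_p,-z_0\right)
\]
solves {\rm(\ref{chain})} for some $\alpha_i$. If $p$ and $n$ are coprime, this yields every solution of {\rm(\ref{chain})} with $\lambda_j-\lambda_l\notin\Z$ for $1\leq j\leq p<l\leq N$.
\end{proposition}

\begin{proof}
With $F_i=z_i+y_{i+p}=y_i+z_{i+n}$, equations (\ref{lattice}) read
\begin{equation}
b_i'=b_i(y_i-y_{i+p}),\qquad b_iF_i=\beta_i.
\label{square}
\end{equation}
Hence $F_i'=F_i(y_{i+p}-y_i)$, and each of the differences
\[
(z_i^2-z_i')-(y_i^2-y_i'),\quad (z_{i+n}^2-z_{i+n}')-(y_i^2+y_i'),\quad (z_i^2+z_i')-(y_{i+p}^2-y_{i+p}')
\]
equals $\beta_i$. So the four functions $y_i^2-y_i'$, $z_i^2-z_i'$, $y_{i-n}^2+y_{i-n}'$ and $z_{i-p}^2+z_{i-p}'$ differ by constants, which gives the differential equations in (\ref{chain}). In $\sum w_i$ the fields $a_j$ cancel and $x/2$ remains.

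For the converse, draw the chain as an infinite staircase in $\Z^2$. It leaves the origin with $p$ steps to the right, continues with $n$ steps down, and has period $(p,-n)$. Formula (\ref{swap}) passes between the right-down and down-right paths around a unit square. By the assumption on the $\lambda_j$ it applies to every square. Working away from the staircase, we attach a function to every edge of $\Z^2$, with the same period. Label the vertex $(r,s)$ by $i=rn+sp$, which identifies $\Z^2$ modulo the period with $\Z$. Call $y_i$ the function on the step $i\to i+n$ and $-z_i$ the function on the step $i+p\to i$. Then (\ref{swap}) gives $z_i+y_{i+p}=y_i+z_{i+n}$ and (\ref{square}), with $b_i=z_i-y_i$.

It remains to recover $a_i$. Let $S$ be the shift $i\to i+1$, and put $[r]=1+S+\cdots+S^{r-1}$, $\bar y=y-x/(2m)$, $\bar z=z-x/(2m)$. Since $(S^p-1)\bar y=(S^n-1)\bar z$, the sequence $[p]\bar y-[n]\bar z$ does not depend on $i$. It is therefore unchanged by the polynomial $[pn]/([p][n])$, which equals $1$ at $S=1$. Applying this polynomial and setting $i=0$ gives $\sum w_j-x/2=0$. Thus $[p]\bar y=[n]\bar z$. Choose polynomials $A$, $B$ in $S$ with $A[n]+B[p]=1$. Then $a=S^n(A\bar y+B\bar z)$ satisfies $\bar y=S^{-n}[n]a$ and $\bar z=S^{-n}[p]a$, as required.
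\end{proof}

We now turn to algebraic solutions, and first recall what is known. Rational solutions were classified for $N=3$ ($P_{IV}$) by Murata \cite{Murata}, for $N=4$ ($P_V$) by Kitaev, Law and McLeod \cite{KLM}, and for $N=5,6$ by Matsuda \cite{Matsuda}. All odd $N$ were settled in \cite{GGM}, on the basis of the results of Veselov \cite{Veselov} and Oblomkov \cite{Oblomkov} on monodromy-free potentials. For even $N$, families of rational solutions were constructed in \cite{MOK}, \cite{Tsuda}, \cite{GGLM} and \cite{AGLZ}. It was conjectured in \cite{GGM}, and earlier surmised in \cite{GGLM}, that Laguerre Wronskians give all of them.

Recently Masoero and Ruzza \cite{MR} computed the Stokes multipliers of the Laguerre Wronskian potentials. Using them, Zhou \cite{Zhou} proved that these potentials and their limits exhaust the even rational extensions of the radial oscillator with trivial monodromy away from the origin. That theorem concerns a single potential, and we shall not need it. With these two papers we share the idea of detecting Darboux seeds by the zeros of a Stokes multiplier. The additional observation used here is that periodicity of the chain forces the trace of the monodromy at infinity to be constant. This makes any study of the finite poles unnecessary.

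Put $\zeta_j=\exp(2\pi\ii\lambda_j)$ for $j=1,\ldots,N$. The parameters $\alpha_i$ determine these numbers up to a common factor. Let $d$ be the number of distinct values among them.

\begin{theorem}\label{main}
Let $N\geq3$. Every solution of the equations of type $A^{(1)}_{N-1}$ which has a convergent Puiseux expansion at $x=\infty$ is rational. In particular, every algebraic solution is rational. Rational solutions exist precisely in the following cases, where $c$, $c_1$, $c_2$ denote nonzero constants.
\begin{enumerate}
\item[\rm(i)] $N$ is odd, each value occurs among $\zeta_1,\ldots,\zeta_N$ an odd number of times, and the distinct values are the roots of $\zeta^d-c$.
\item[\rm(ii)] $N$ is even, each value occurs an odd number of times, and the distinct values are the roots of $(\zeta^{d/2}-c_1)(\zeta^{d/2}-c_2)$.
\item[\rm(iii)] $N$ is even, each value occurs an even number of times, and the distinct values are the roots of $\zeta^d-c$.
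\end{enumerate}
In cases {\rm(i)} and {\rm(ii)} there is exactly one rational solution. In case {\rm(iii)} there are exactly $2^{N/2-d}$. Every rational solution has the form $w_i=(\log(W_i/W_{i+1}))'$, where the $W_i$ are Wronskians of the Laguerre functions {\rm(\ref{laguerre})}.
\end{theorem}

The proof rests on three lemmas. The first attaches a sequence of signs to a solution. The other two determine which sequences occur.

\begin{lemma}\label{signs}
Let the $w_i$ be Puiseux series in $1/x$ which solve {\rm(\ref{chain})}. Then there are signs $\eps_i=\eps_{i+N}=\pm1$ such that
\begin{equation}
w_i=\eps_i\omega x+O(x^{-1}),\qquad \omega=\frac{1}{2k},\qquad k=\sum_{i=1}^N\eps_i>0.
\label{asymp}
\end{equation}
For given $\alpha_i$, the solution is determined by its signs, and it contains only odd integer powers of $x$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the largest exponent occurring in the $w_i$. Since $\sum w_i=x/2$, we have $\kappa\geq1$. The terms $x^{2\kappa}$ in (\ref{chain}) show that $w_i=\eps_icx^\kappa+\cdots$ with $c\neq0$ and $\eps_i=\pm1$. Now use $f_i\Delta_i=f_i'-\alpha_i$. If $\eps_{i+1}=\eps_i$, then $f_i$ has degree $\kappa$, so $\Delta_i=O(x^{-1})$. If $\eps_{i+1}=-\eps_i$, then $\Delta_i$ has degree $\kappa$, so either $f_i=0$ or $f_i=-\alpha_i/(\Delta_i-f_i'/f_i)=O(x^{-1})$. In both cases $\eps_{i+1}w_{i+1}=\eps_iw_i+O(x^{-1})$. Therefore $x/2=k\eps_1w_1+O(x^{-1})$, and $k\neq0$. Reversing all the signs if necessary, we get (\ref{asymp}).

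Suppose that two different solutions have the same signs. Let $x^r$ be the highest power in their difference, and let $c_i$ be its coefficient in the $i$th component. The terms $x^{r+1}$ in the difference of the equations give $\eps_{i+1}c_{i+1}=\eps_ic_i$. Then $0=\sum c_i=k\eps_1c_1$, so all $c_i$ vanish, a contradiction. Finally, $-w_i(e^{\pi\ii}x)$ is a solution with the same signs. It must equal $w_i(x)$, which leaves only odd integer powers.
\end{proof}

Given $N$-periodic signs with $k>0$, put $h=2/k=4\omega$. For $E\in\C$ define the finite sums
\[
\mu_i(E)=\sum_{j<i,\ \lambda_j=E}\eps_j,\qquad \nu(E)=\sum_{j\in\Z,\ \lambda_j=E}\eps_j .
\]
Clearly $\mu_{i+N}(E)=\mu_i(E-1)$ and $\nu(E+1)=\nu(E)$. For fixed $i$, we have $\mu_i(E)=\nu(E)$ when $\re E$ is large and negative, and $\mu_i(E)=0$ when $\re E$ is large and positive. Let $\chi_X$ denote the characteristic function of a set $X$. We call the signs \emph{admissible} if
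\begin{gather}
\nu=\chi_{e_1+h\Z}+\chi_{e_2+h\Z}\quad\text{for some }e_1,e_2\in\C,
\label{adm1}\\
0\leq\mu_i(E)\leq\nu(E)\quad\text{for all }i\in\Z,\ E\in\C.
\label{adm2}
\end{gather}
The two progressions in (\ref{adm1}) may coincide. When they do not, the $\mu_i$ form a cycle of Maya diagrams, or of pairs of such diagrams, as in \cite{GGM} and \cite{GGLM}.

\begin{lemma}\label{necessary}
If the series in Lemma~\ref{signs} converge near infinity, then their signs are admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{signs}, the potentials (\ref{potentials}) are even and holomorphic in some region $|x|>\rho$, and
\[
U_i=\omega^2x^2+\gamma_i+O(x^{-2}),\qquad \gamma_{i+1}=\gamma_i+\eps_i/k.
\]
Consider the equation $-\psi''+U_i\psi=E\psi$ on the universal cover of this region. In the variable $x^2$ it has an irregular singularity of rank one at infinity, with characteristic roots $\pm\omega/2$ independent of $E$. By the classical theory \cite[Chapter 7, \S\S2--3]{Olver}, it has unique solutions
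\[
\psi_i^{\pm}(x,E)=x^{-1/2\pm k(E-\gamma_i)}e^{\mp\omega x^2/2}\left(1+O(x^{-2})\right),
\]
where the expansion holds for $|\arg x|<3\pi/4$ in the case of $\psi_i^+$ and for $|\arg x-\pi/2|<3\pi/4$ in the case of $\psi_i^-$. These solutions are entire in $E$, and the expansions may be differentiated. On the ray $\arg x=0$ we find $\Wr(\psi_i^+,\psi_i^-)=2\omega$.

Since $U_i$ is even, the half-turn $(\Theta\psi)(x)=\psi(e^{\pi\ii}x)$ acts on the space of solutions. It changes the sign of the Wronskian, so its determinant is $-1$. Let $T_i(E)$ be its trace. On the same ray we find $\Wr(\psi_i^+,\Theta\psi_i^-)=2\omega q_i$, where
\[
q_i(E)=\exp\left(-\pi\ii\left(k(E-\gamma_i)+\tfrac12\right)\right).
\]
Hence
\[
\Theta\psi_i^-=q_i\psi_i^-+s_i\psi_i^+,\qquad \Theta\psi_i^+=\tilde s_i\psi_i^-+(T_i-q_i)\psi_i^+.
\]
The coefficients are Wronskians divided by $2\omega$, so they are entire in $E$. Taking the determinant, we get
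\begin{equation}
s_i\tilde s_i=1+T_iq_i-q_i^2.
\label{det}
\end{equation}

Let us follow these functions along the chain. The operator $A_i=\partial+w_i$ maps solutions for $U_i$ to solutions for $U_{i+1}$ with the same $E$. From $(A_i\psi)'=w_iA_i\psi+(\lambda_i-E)\psi$ we see that it multiplies Wronskians by $E-\lambda_i$. Up to a factor, $\psi_i^+$ is the only solution decaying on the ray $\arg x=0$, and $\psi_i^-$ is the only one decaying on the ray $\arg x=\pi/2$. So
\[
A_i\psi_i^\pm=c_i^\pm\psi_{i+1}^\pm,\qquad c_i^+c_i^-=E-\lambda_i,
\]
and the leading terms give $c_i^{-\eps_i}=2\eps_i\omega$. Since $w_i$ is odd, $A_i\Theta=-\Theta A_i$. It follows that
\begin{equation}
T_{i+1}=-T_i,\qquad q_{i+1}=-q_i,\qquad s_{i+1}=-\left(k^2(E-\lambda_i)\right)^{\eps_i}s_i.
\label{step}
\end{equation}

Next we show that $T_i$ is constant. From $U_{i+N}=U_i+1$ we get $T_i(E-1)=T_{i+N}(E)=(-1)^NT_i(E)$, so $T_i$ has period $2$. On the other hand, $T_i$ can be computed by integrating the equation along a fixed half-circle. Put $R=(1+|E|)^{1/2}$. On this half-circle, the first order system for $(\psi,\psi'/R)$ has a matrix of norm $O(R)$. Gronwall's inequality gives $|T_i(E)|\leq2e^{CR}$ with $C$ independent of $E$. By Jensen's formula, a nonzero entire function of this growth has $O(r^{1/2})$ zeros in the disc $|E|\leq r$. But $T_i(E)-T_i(0)$ vanishes at all even integers. So it vanishes identically.

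The right-hand side of (\ref{det}) is thus a quadratic polynomial in $q_i$ with constant coefficients and nonzero roots. Each of its two linear factors has simple zeros in $E$, which fill a progression of step $h$. By (\ref{step}) the right-hand side does not depend on $i$. Its order of vanishing is therefore a function $\tilde\nu=\chi_{e_1+h\Z}+\chi_{e_2+h\Z}$. As $s_i$ and $\tilde s_i$ are entire,
\begin{equation}
0\leq\ord_Es_i\leq\tilde\nu(E)\quad\text{for all }i\text{ and }E.
\label{orders}
\end{equation}
By (\ref{step}) we have $\ord_Es_i=\tau(E)+\mu_i(E)$, where $\tau$ does not depend on $i$. Letting $i\to-\infty$ and $i\to+\infty$ in (\ref{orders}), we obtain $0\leq\tau\leq\tilde\nu-\nu$. Now sum over any strip $c\leq\re E<c+2$. Each progression has $k$ points in the strip, so $\tilde\nu$ sums to $2k$. Each residue class modulo $N$ contains two indices $j$ with $\lambda_j$ in the strip, so $\nu$ also sums to $2k$. Hence $\nu=\tilde\nu$ and $\tau=0$. This proves (\ref{adm1}), and (\ref{orders}) becomes (\ref{adm2}).
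\end{proof}

\begin{lemma}\label{sufficient}
For any admissible signs, {\rm(\ref{chain})} has a rational solution with these signs, of the Wronskian form stated in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
We first construct a formal solution. Let $U=\omega^2x^2+\cdots$ be an even formal Laurent series in $1/x$. For each $E$ and each sign there is a unique odd series $w=\pm\omega x+\cdots$ with $w^2-w'+E=U$, since its coefficients are found recursively. Put $D_E^\pm U=U+2w'$. The series $-w$ leads back from $U+2w'$ to $U$, so $D_E^-$ is the inverse of $D_E^+$. Transformations with different $E$ commute. Indeed, $f'/f=O(x^{-1})$ in (\ref{swap}), so the signs are interchanged together with the eigenvalues. Thus $D^\delta=\prod_E(D_E^+)^{\delta(E)}$ is well defined for every finitely supported function $\delta\colon\C\to\Z$.

For a pair $e=(e_1,e_2)$ satisfying (\ref{adm1}), put $\sigma=(e_1-e_2)/h$ and
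\[
U^e=\omega^2x^2+\frac{\sigma^2-1/4}{x^2}+\frac{e_1+e_2}{2}-2\omega,\qquad
\mu^e=\chi_{\{e_1-h,\,e_1-2h,\ldots\}}+\chi_{\{e_2-h,\,e_2-2h,\ldots\}}.
\]
The function $\delta_i=\mu_i-\mu^e$ has finite support, and we define
\[
U_i=D^{\delta_i}U^e .
\]
This series does not depend on the choice of $e$. Indeed, $U^e$ and $\mu^e$ are symmetric in $e_1$ and $e_2$. Replacing $e_1$ by $e_1+h$ adds $\chi_{\{e_1\}}$ to $\mu^e$, and it replaces $U^e$ by $D^+_{e_1}U^e$, as one checks with $w=\omega x-(\sigma+1/2)/x$.

Since $\nu$ has period $1$, the pair $(e_1+1,e_2+1)$ also satisfies (\ref{adm1}). Computing $U_{i+N}$ with this pair gives $U_{i+N}=U_i+1$. Moreover, $U_{i+1}=D^{\eps_i}_{\lambda_i}U_i$. The odd series $w_i=\eps_i\omega x+\cdots$ which perform these steps satisfy (\ref{potentials}). They are $N$-periodic by uniqueness. Their sum over a period is odd and has derivative $1/2$. So they solve (\ref{chain}).

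To see that they are rational, choose $e$ with $\re e_1<\re e_2$ so that, for $i=1,\ldots,N+1$,
\[
\mu_i(E)=\nu(E)\ \text{ if }\re E<\re e_1,\qquad \mu_i(E)=0\ \text{ if }\re E\geq\re e_2.
\]
Then $\delta_i$ vanishes outside the strip $\re e_1\leq\re E<\re e_2$. Inside the strip $\mu^e=\chi_{e_2+h\Z}$, and (\ref{adm2}) gives $-\chi_{e_2+h\Z}\leq\delta_i\leq\chi_{e_1+h\Z}$. Hence $\delta_i$ takes only the values $0,\pm1$. It can equal $1$ only at the points $e_1+jh$, and $-1$ only at the points $e_2-(j+1)h$, where $j=0,1,2,\ldots$ At these points $-\partial^2+U^e$ has the classical eigenfunctions
\begin{equation}
\begin{aligned}
\varphi^+_E&=x^{\sigma+1/2}e^{-\omega x^2/2}L_j^{(\sigma)}(\omega x^2), &\quad E&=e_1+jh,\\
\varphi^-_E&=x^{\sigma+1/2}e^{\omega x^2/2}L_j^{(\sigma)}(-\omega x^2), &\quad E&=e_2-(j+1)h.
\end{aligned}
\label{laguerre}
\end{equation}
The Laguerre polynomial $L_j^{(\sigma)}$ has degree $j$ for every complex $\sigma$, so none of these functions is zero.

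Let $W_i$ be the Wronskian of the $\varphi_E^+$ with $\delta_i(E)=1$ and the $\varphi_E^-$ with $\delta_i(E)=-1$, an empty Wronskian being $1$. These functions have distinct eigenvalues. So the Wronskian of any subset of them is nonzero, and it has the form $x^{r}e^{-l\omega x^2/2}P(x^2)$, where $P$ is a polynomial and $l$ is the sum of the signs in the subset. Crum's theorem \cite{Crum} says the following: if adjoining an eigenfunction with eigenvalue $E$ turns the Wronskian $W$ into $\tilde W$, then $\tilde W/W$ is an eigenfunction for the potential $U^e-2(\log W)''$ with eigenvalue $E$. When $\varphi_E^\pm$ is adjoined, the function $w=(\log(W/\tilde W))'$ is odd and behaves as $\pm\omega x$. So this step is $D_E^\pm$. By induction,
\[
U_i=U^e-2(\log W_i)''.
\]
The odd series $w_i$ and $(\log(W_i/W_{i+1}))'$ have the same derivative $(U_{i+1}-U_i)/2$, so they are equal. In particular, $w_1,\ldots,w_N$ are rational.
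\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{necessary}, a solution with a convergent Puiseux expansion at infinity has admissible signs. By Lemma~\ref{signs}, it coincides with the solution of Lemma~\ref{sufficient}. So all such solutions are rational and of Wronskian form, and they are in bijection with the admissible sign sequences. It remains to count these sequences.

Suppose that $\exp(2\pi\ii E)$ occurs $r\geq1$ times among $\zeta_1,\ldots,\zeta_N$. Then exactly $r$ indices $j\in\Z$ have $\lambda_j=E$, and they are distinct modulo $N$. Their signs, taken in increasing order of $j$, form a word of length $r$, which is the same for $E$ and $E+1$. Choosing the periodic signs amounts to choosing one word for each of the $d$ values.

Admissibility requires that $\nu(E)\leq2$ and that the partial sums of the word go from $0$ to $\nu(E)$ without leaving $[0,\nu(E)]$. The first letter rules out $\nu(E)=0$, and $\nu(E)\equiv r$ modulo $2$. If $r$ is odd, then $\nu(E)=1$ and the only possible word is ${+}{-}{+}\cdots{-}{+}$. If $r$ is even, then $\nu(E)=2$. The word then begins and ends with $+$, and between these letters it has $r/2-1$ pairs, each ${+}{-}$ or ${-}{+}$. This gives $2^{r/2-1}$ words.

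Thus the parameters determine $\nu$, and only (\ref{adm1}) is left to check. Two progressions with the same step are equal or disjoint. So the multiplicities $r$ must be all even or all odd.

If they are all even, then $k=2d$, and (\ref{adm1}) says that the $\lambda_j$ fill one progression of step $1/d$. This is case (iii), and the number of sequences is $\prod2^{r/2-1}=2^{N/2-d}$.

If they are all odd, then $k=d\equiv N$ modulo $2$, and there is only one possible sequence. Condition (\ref{adm1}) says that the $\lambda_j$ fill two disjoint progressions of step $2/d$. For even $d$ this is case (ii). For odd $d$, the shift by $1$ must interchange the two progressions. The condition then says that their union is one progression of step $1/d$, which is case (i).
\end{proof}

By (\ref{subst}), Theorem~\ref{main} also lists the self-similar solutions of (\ref{flow}) with algebraic profile, for all $p>n$. Remark that Lemma~\ref{sufficient} involves no passage to a limit, even in case (iii), where $\sigma$ is an integer.

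Let us finally compare with the known cases. For $N=3$, case (i) says that the $\alpha_i$ are all congruent to $0$, all congruent to $1/3$, or all congruent to $2/3$ modulo $1$, in agreement with \cite{Murata}. For $N=4$ there are at most two rational solutions, and there are two exactly when all $\alpha_i$ are integers. This is the non-uniqueness for $P_V$ studied in \cite{KLM} and \cite{CD}. For any even $N$, take $\alpha_1=\cdots=\alpha_{N-1}=0$ and $\alpha_N=1$. Direct substitution shows that
\[
w_i=\frac{\eps_ix}{4}+\frac{(-1)^i}{2x},\qquad \eps_1=\eps_N=1,\qquad \eps_{2r+1}=-\eps_{2r}\quad(1\leq r<N/2)
\]
solves (\ref{chain}) for each of the $2^{N/2-1}$ choices of signs. By Theorem~\ref{main} there are no other algebraic solutions with these parameters. For $N=6$ they are, up to normalization and a cyclic shift, the four solutions (a-3) in Matsuda's list for $A_5^{(1)}$ \cite{Matsuda}.

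\end{document}
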